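\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{moser}{Twist theorem}

\newcommand{\SE}{\mathit{SE}}
\newcommand{\SO}{\mathit{SO}}
\newcommand{\R}{\mathbb R}
\newcommand{\bI}{\mathbf I}
\newcommand{\bM}{\mathbf M}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}

\title{Stability of the steady rotations of an ellipsoidal underwater
vehicle, without normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
An ellipsoidal underwater vehicle that spins in place about its axis
of greatest or least inertia is stable modulo the Euclidean group.
Patrick proved this with a blow-up and two fourth order normal forms.
The proof given here works at a small distance from the rotation.
There the Andoyer--Deprit variables are regular, the return map already
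has the form required by Moser's twist theorem, and the twist is the
integral of a function of one sign. Patrick's statement also confines
the translations to a cone about the spin axis. That clause is false as
written. A counterexample is given, and correct drift estimates are
proved in its place.
\end{abstract}

\section*{Introduction}
In Kirchhoff's model, a neutrally buoyant ellipsoid in an ideal fluid,
with its center of mass at its center of buoyancy, has configuration
$(A,a)\in\SE(3)$ and Lagrangian
\begin{equation}\label{lag}
\tfrac12\Omega^t\bI\Omega+\tfrac12v^t\bM v,\qquad
\dot A=A\Omega^\wedge,\quad\dot a=Av.
\end{equation}
The matrices $\bI=\operatorname{diag}(I_1,I_2,I_3)$ and
$\bM=\operatorname{diag}(M_1,M_2,M_3)$ are positive definite. The body
momenta $\pi=\bI\Omega$ and $p=\bM v$ obey
\begin{equation}\label{kir}
\dot\pi=\pi\times\Omega+p\times v,\qquad\dot p=p\times\Omega.
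\end{equation}
The motion conserves the energy and the two spatial momenta,
\[
H=\tfrac12\pi^t\bI^{-1}\pi+\tfrac12p^t\bM^{-1}p,\qquad
P=Ap,\qquad\Pi=A\pi+a\times P,
\]
and hence also $|p|$ and $\pi\cdot p$. Since $H$ bounds $\pi$ and $p$,
solutions exist for all $t\in\R$.

For each $\alpha\in\R$ the state
\[
z_e:\quad A=\mathrm{Id},\quad a=0,\quad\pi=\alpha\bk,\quad p=0
\]
generates a steady rotation about $\bk$. It is assumed throughout that
this is the axis of greatest or of least inertia:
\begin{equation}\label{hyp}
(I_3-I_1)(I_3-I_2)>0.
\end{equation}
The case $I_1=I_2$ is allowed. The group $\SE(3)$ acts on states by left
multiplication of $(A,a)$. Following Patrick, Roberts and Wulff~[2004],
call $z_e$ \emph{stable modulo} a subset $\mathcal A\subseteq\SE(3)$ if
for every neighborhood $U$ of $z_e$ there is a neighborhood $V$ such
that all motions starting in $V$ remain in $\mathcal AU$. Stability
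modulo $\SE(3)$ is the same as Lyapunov stability of $(\alpha\bk,0)$
for~\eqref{kir}.

When $p=0$, equations~\eqref{kir} are those of the Euler top, and
stability follows from conservation of $H$ and $|\pi|$. When $p\ne0$,
however small, $|\pi|$ need not be conserved. Leonard and
Marsden~[1997] drew attention to the difficulties of such nongeneric
momenta, and for $\alpha\ne0$ the energy methods of Patrick, Roberts and
Wulff~[2004] do not settle the question. Patrick~[2002] settled it, in
the only proof known to the author. He blows up the set $p=0$, which
turns $z_e$ into a sphere made of periodic orbits and two equilibria. He
computes a fourth order normal form at each kind of orbit, and then
applies the small twist theorem to the first kind and Arnold's stability
theorem to the second.

None of that local analysis is needed. It is enough to show that $|\pi|$
cannot cross a fixed interval lying just to one side of $|\alpha|$.
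There the unperturbed motion is a regular motion of the Euler top, and
the twist comes from differentiating a square root twice. The one
substantial result quoted is Moser's twist theorem in its ordinary form.

The tools are classical. The coordinates are those of Andoyer and
Deprit~[1967], and the use of an angle as time on an energy level is
Whittaker's reduction. Confinement of a perturbed Euler top by invariant
tori goes back to Arnold~[1963], and Kozlov~[1980] studies the heavy top
in these coordinates. Kozlov and Onishchenko~[1982] treat~\eqref{kir} at
small $p$ as a perturbed Euler top. From Patrick~[2002] come the plan of
proving this theorem by KAM confinement and the choice of $|p|$ and
$\pi\cdot p/|p|$ as parameters. No result of that paper is used.

One correction is necessary. The theorem in Patrick~[2002] (all
references are to the April 2002 arXiv version) is worded as stability
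modulo $\SO(2)\times C$, for any cone $C$ of translations about the spin
axis. This is inferred from stability modulo $\SE(3)$ by an appeal to
Patrick, Roberts and Wulff. For the momentum of $z_e$, however, their
theory gives a different cone, which bounds the tilt of the axis in
terms of the distance traveled. \emph{The literal $\SO(2)\times C$
statement is false}: after a small sideways push the vehicle travels
sideways forever. Section~\ref{drift} gives this counterexample, proves
the correct cone statement, and shows that the literal one does hold
when the linear impulse $P$ is nearly axial.

\section{The Andoyer--Deprit coordinates}
A function $K(\pi,p)$ generates the vector field
\begin{equation}\label{field}
\dot\pi=\pi\times\nabla_\pi K+p\times\nabla_pK,\qquad
\dot p=p\times\nabla_\pi K,
\end{equation}
and the derivative of $F$ along it is the Lie--Poisson bracket
$\{F,K\}$, which is antisymmetric. The choice $K=H$ gives~\eqref{kir}.
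For $p\ne0$ put
\[
\epsilon=|p|,\qquad w=p/\epsilon,\qquad\gamma=\pi\cdot w.
\]
Every field~\eqref{field} conserves $\epsilon$ and $\gamma$. Put also
$G=|\pi|$, $L=\pi_3$ and $\rho=\sqrt{G^2-L^2}$. Where
$\pi\times\bk\ne0$ and $\pi\times p\ne0$, define angles $l$ and $g$ by
\begin{equation}\label{chart}
\begin{gathered}
\pi=(\rho\sin l,\rho\cos l,L),\qquad n=\pi/G,\qquad
e=(\cos l,-\sin l,0),\\
w=\frac\gamma G\,n+\sqrt{1-\frac{\gamma^2}{G^2}}\;
(\cos g\;e+\sin g\;e\times n).
\end{gathered}
\end{equation}
Then $(l,g,L,G,\gamma,\epsilon)$ are smooth coordinates, with range
$|L|<G$, $|\gamma|<G$, $\epsilon>0$. They are known to be canonical, and
the verification is short.

\begin{proposition}\label{canon}
In these coordinates \eqref{kir} reads
$\dot l=H_L$, $\dot L=-H_l$, $\dot g=H_G$, $\dot G=-H_g$,
$\dot\gamma=\dot\epsilon=0$.
\end{proposition}

\begin{proof}
By~\eqref{field}, a function $K$ of $\pi$ alone turns both $\pi$ and $p$
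with angular velocity $-\nabla K$. The gradients of $L$, $G$ and $l$ are
$\bk$, $n$ and $e/\rho$. The flow of $L$ turns $n$, $e$ and $w$ together
about $\bk$, so $\{l,L\}=1$ and $\{G,L\}=\{g,L\}=0$. The flow of $G$
fixes $\pi$ and has $\dot w=w\times n$, so $\{g,G\}=1$ and $\{l,G\}=0$.
The flow of $l$ conserves $l$, hence $e$, and turns $n$ and $w$ together
about $e$, so $\{g,l\}=0$. Thus $(l,L)$ and $(g,G)$ are canonical pairs.
\end{proof}

Multiplying $\bI$ and $\bM$ by a common constant only rescales time
in~\eqref{kir}, so assume until Section~\ref{drift} that $I_3=1$. Then
\begin{equation}\label{ham}
\begin{gathered}
2H=G^2+\beta(l)(G^2-L^2)+\epsilon^2w^t\bM^{-1}w,\\
\beta(l)=\frac{\sin^2l}{I_1}+\frac{\cos^2l}{I_2}-1.
\end{gathered}
\end{equation}
Clearly $1+\beta>0$, and \eqref{hyp} says exactly that $\beta$ never
vanishes. On the level $2H=1$,
\begin{equation}\label{level}
\beta(l)\rho^2=1-G^2-p^t\bM^{-1}p.
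\end{equation}
This identity also holds off the chart, if $l$ is given any value where
$\rho=0$.

\section{A barrier for the angular momentum}
Call a $C^1$ simple closed curve that winds once around the cylinder
$S^1\times\R=\{(g,G)\}$ a \emph{circuit}. The following is due to
Moser~[1962]; see also Moser~[1973], Chapter~II.

\begin{moser}
Let $\tau$ be a smooth function on a compact interval $J$ of positive
length, with $\tau'$ nowhere zero. There are an integer $r$ and a number
$\eta>0$ with the following property. Suppose that a smooth embedding
$\Phi\colon S^1\times J\to S^1\times\R$ is within $\eta$ of
$(g,G)\mapsto(g+\tau(G),G)$ in the $C^r$ norm, and that every circuit in
$S^1\times J$ meets its image. Then $\Phi(\Gamma)=\Gamma$ for some
circuit $\Gamma\subset S^1\times J$.
\end{moser}

\begin{proposition}\label{barrier}
Let $J\subset(0,\infty)$ be a compact interval of positive length such
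that
\begin{equation}\label{adm}
0<\frac{1-G^2}{\beta(l)}<G^2\qquad\text{for all $G\in J$ and all $l$}.
\end{equation}
There is an $\epsilon_0>0$ such that, on a solution of~\eqref{kir} with
$2H=1$ and $|p|<\epsilon_0$, the function $|\pi|$ cannot take every
value in $J$.
\end{proposition}

\begin{proof}
Fix compact intervals of positive length
$J_2\subset\operatorname{int}J_1$ and $J_1\subset\operatorname{int}J$.
Suppose that $G=|\pi|$ takes every value in $J$ on a solution with
$2H=1$ and small $\epsilon=|p|$. Then $\epsilon>0$, since $G$ is
constant when $p=0$. The constant $\gamma$ satisfies $|\gamma|\le G$ at
all times, so
\begin{equation}\label{gam}
|\gamma|\le\min J<\min J_1.
\end{equation}
All estimates below are uniform for $\gamma$ in this compact range.
Choose an arc of the solution on which $G$ stays in $J_1$ and passes
from one endpoint of $J_1$ to the other.

\smallskip\noindent\emph{Reduction.}
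Set
\begin{equation}\label{root}
\Lambda^0(l,G)=\pm\sqrt{G^2-\frac{1-G^2}\beta}
=\pm\sqrt{\frac{(1+\beta)G^2-1}\beta}.
\end{equation}
By~\eqref{adm}, $0<|\Lambda^0|<G$ for $G\in J$. By~\eqref{level},
$L^2=(\Lambda^0)^2+O(\epsilon^2)$ on the arc. With~\eqref{gam}, this
shows that the arc lies in the chart~\eqref{chart}, and that
$L=\Lambda^0+O(\epsilon^2)$ on it for one fixed choice of sign
in~\eqref{root}. Make that choice.

The expression~\eqref{ham} is smooth up to $\epsilon=0$, where
$H_L=-\beta L$ is nonzero on the graph of $\Lambda^0$. By the implicit
function theorem, the part of the level $2H=1$ near this graph, which
contains the arc, is itself a graph
\[
L=\Lambda(l,g,G)=\Lambda^0(l,G)+O(\epsilon^2),\qquad
(l,g,G)\in S^1\times S^1\times J_1.
\]
The remainder is $O(\epsilon^2)$ in every $C^r$ norm. On this graph
$\dot l=H_L\ne0$, so $l$ can serve as time, and
Proposition~\ref{canon} gives
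\begin{equation}\label{red}
\frac{dg}{dl}=\frac{H_G}{H_L}=-\Lambda_G,\qquad
\frac{dG}{dl}=-\frac{H_g}{H_L}=\Lambda_g.
\end{equation}

\smallskip\noindent\emph{Twist.}
Since $\Lambda_g=O(\epsilon^2)$, solutions of~\eqref{red} that start in
$S^1\times J_2$ at $l=0$ have $G\in\operatorname{int}J_1$ for
$0\le l\le2\pi$. They define a return map which, in every $C^r$ norm, is
\[
\Phi(g,G)=(g+\tau(G),G)+O(\epsilon^2),\qquad
\tau(G)=-\int_0^{2\pi}\Lambda^0_G\,dl.
\]
The function $\tau$ does not depend on $\epsilon$ or $\gamma$. The
second derivative of $y=\pm\sqrt{c_1G^2+c_0}$ is $c_0c_1/y^3$,
so~\eqref{root} gives
\begin{equation}\label{twist}
\tau'(G)=\int_0^{2\pi}\frac{1+\beta}{\beta^2(\Lambda^0)^3}\,dl\ne0,
\end{equation}
because the integrand has one sign.

\smallskip\noindent\emph{Confinement.}
The system~\eqref{red} is Hamiltonian on the cylinder, with Hamiltonian
$-\Lambda$. Hence Poincar\'e's integral invariant $\oint G\,dg$ has the
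same value on a circuit and on its image under $\Phi$. On two disjoint
circuits its values differ by the area between them, so every circuit
meets its image. The twist theorem now gives an invariant circuit
$\Gamma\subset S^1\times J_2$, as soon as $\epsilon$ is below a bound
that depends only on $\bI$, $\bM$ and the intervals.

The solutions of~\eqref{red} through $\Gamma$ sweep out an invariant
torus in the interior of $S^1\times S^1\times J_1$. Its section at each
$l$ is a circuit depending continuously on $l$, so it separates the two
boundary components. The arc joins those components. It therefore meets
the torus, and by invariance lies in it. This is impossible, since the
ends of the arc are on the boundary.
\end{proof}

Although it is not needed, \eqref{twist} can be compared with the normal
form calculation. At $G=1$ and $\Lambda^0=1$ the integral equals
\[
2\pi\,\Bigl|1-\frac{I_1+I_2}2\Bigr|\;
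\frac{\sqrt{I_1I_2}}{\bigl((1-I_1)(1-I_2)\bigr)^{3/2}},
\]
which displays the factor $I_3-\frac12(I_1+I_2)$ in the twist condition
of Patrick~[2002].

\section{Stability}
\subsection{Stability modulo $\SE(3)$}\label{stab}
If $\alpha=0$ then $H$ is a Lyapunov function, so let $\alpha\ne0$.
Equations~\eqref{kir} are homogeneous quadratic, so if $(\pi,p)(t)$ is a
solution then so is $\lambda(\pi,p)(\lambda t)$. For a solution starting
near $(\alpha\bk,0)$, the number
$\lambda=\operatorname{sgn}(\alpha)/\sqrt{2H}$ is near $1/\alpha$, and
the rescaled solution starts near $(\bk,0)$ and has $2H=1$. It suffices
to show that such solutions stay near $(\bk,0)$ for all $t\in\R$.

Let $\sigma$ be the sign of $\beta$. For small $\delta>0$ the interval
\[
J=\{\,G>0:\delta\le\sigma(1-G^2)\le2\delta\,\}
\]
satisfies~\eqref{adm}. Let $\epsilon_0$ be given by
Proposition~\ref{barrier}. A solution with $2H=1$ that starts close
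enough to $(\bk,0)$ has $|p|<\min(\epsilon_0,\delta)$, and initially has
$\pi_3>0$ and $\sigma(1-G^2)<\delta$. It cannot cross $J$, so
$\sigma(1-G^2)<2\delta$ at all times. Then~\eqref{level} gives
$\pi_1^2+\pi_2^2=O(\delta)$, and $2H=1$ gives $\pi_3^2=1+O(\delta)$, with
constants depending only on $\bI$ and $\bM$. By continuity $\pi_3$ stays
positive. Hence $|\pi-\bk|+|p|=O(\sqrt\delta)$ for all $t$. Since
$\delta$ is arbitrarily small, $z_e$ is stable modulo $\SE(3)$.

\subsection{Drift along the group}\label{drift}
Let $\alpha\ne0$. Write $o(1)$ for quantities that tend to zero,
uniformly in $t$, as the initial state tends to $z_e$. By
Section~\ref{stab}, $\pi=\alpha\bk+o(1)$ and $p=o(1)$. Let $\SO(2)$ be
the group of rotations about $\bk$, and for $0<\kappa<\infty$ let
\[
C_\kappa=\{\,x\in\R^3:|x\times\bk|\le\kappa|x\cdot\bk|\,\}.
\]

\smallskip\noindent\emph{The tilt of the axis.}
The definition of $\Pi$ gives
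\[
\alpha(A\bk-\bk)=A(\alpha\bk-\pi)+(\Pi-\alpha\bk)-a\times P.
\]
The constants $\Pi-\alpha\bk$ and $P$ are $o(1)$, so
\begin{equation}\label{tilt}
|A\bk-\bk|\le o(1)\,(1+|a|).
\end{equation}
Every state is the translate by $(A,a)$ of $(\mathrm{Id},0,\pi,p)$.
Therefore $z_e$ is stable modulo
\[
\mathcal A_\eta=\{\,(A,a):|A\bk-\bk|\le\eta(1+|a|)\,\}
\]
for every $\eta>0$. This cone about the momentum isotropy group
$\SO(2)\ltimes\R^3$ is the refinement that Patrick, Roberts and
Wulff~[2004] obtain for this momentum.

\smallskip\noindent\emph{Nearly axial impulse.}
Fix $\kappa$ and suppose $P\in C_{\kappa'}$. In this paragraph $o(1)$
refers to the limit in which also $\kappa'\to0$. If $P=0$ then $a$ is
constant, and~\eqref{tilt} gives $A\bk=\bk+o(1)$. Otherwise
$P/|P|=\pm\bk+o(1)$ for one fixed sign, and evaluation at $t=0$ gives
$\gamma=\pm\alpha+o(1)$. Since $\pi\cdot w=\gamma$ and $|w|=1$ at all
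times, $w=\pm\bk+o(1)$. As $Aw=P/|P|$, it follows that
\[
A\bk=\bk+o(1),\qquad
\dot a=|P|\,A\bM^{-1}w=|P|\bigl(\pm\bk/M_3+o(1)\bigr).
\]
So $\dot a$ stays in one convex half of $C_\kappa$. In both cases
$a-a(0)\in C_\kappa$, and $R^{-1}A=\mathrm{Id}+o(1)$ for some
$R=R(t)\in\SO(2)$. The factorization
\[
(A,a)=\bigl(R,a-a(0)\bigr)\bigl(R^{-1}A,R^{-1}a(0)\bigr)
\]
then places the whole motion in $(\SO(2)\times C_\kappa)U$, for any
prescribed neighborhood $U$ of $z_e$.

\smallskip\noindent\emph{Transverse impulse.}
The restriction on $P$ cannot be dropped. Start at $A=\mathrm{Id}$,
$a=0$, $\pi=\alpha\bk$, $p=\epsilon\bi$, with $\epsilon>0$ arbitrarily
small. Since $\bI$ and $\bM$ are diagonal, \eqref{kir} preserves the
conditions $\pi\parallel\bk$ and $p\perp\bk$. Thus $A\in\SO(2)$ and
$a\perp\bk$ for all time. On the other hand $P=\epsilon\bi$, and
\[
\dot a\cdot P=p^t\bM^{-1}p\ge\epsilon^2/\max_iM_i.
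\]
So $a$ goes to infinity in the plane perpendicular to $\bk$, and its
distance from $C_\kappa$ goes to infinity. (If $M_1=M_2$, then simply
$a=\epsilon t\,\bi/M_1$.) For bounded $U$, the positions occurring in
$(\SO(2)\times C_\kappa)U$ are within a bounded distance of $C_\kappa$.
Hence $z_e$ is not stable modulo $\SO(2)\times C_\kappa$, for any
vehicle and any $\kappa$.

Nor can the statement be repaired in general by allowing all
translations. If $M_1=M_2\ne M_3$ then
\[
\frac d{dt}(A\pi)=P\times\dot a
=\Bigl(\frac1{M_3}-\frac1{M_1}\Bigr)(P\cdot A\bk)\,P\times A\bk.
\]
Take $P=\epsilon(\bi+\bk)$. If $A\bk$ stayed near $\bk$, the $\bj$
component of the right side would have one sign and be bounded away from
zero, contradicting the boundedness of $\pi$. So the term $|a|$
in~\eqref{tilt} cannot in general be omitted.

\section*{Summary}
Sections~\ref{stab} and~\ref{drift} establish the following.

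\begin{theorem}
For the system~\eqref{lag}, every steady rotation $z_e$ about an axis of
strictly greatest or strictly least inertia is stable modulo $\SE(3)$.
If $\alpha\ne0$, then in addition:
\begin{enumerate}
\item $z_e$ is stable modulo the cone $\mathcal A_\eta$, for every
$\eta>0$.
\item For every cone $C_\kappa$ about the axis and every neighborhood
$U$ of $z_e$, there are a neighborhood $V$ and a $\kappa'>0$ such that
all motions starting in $V$ with $P\in C_{\kappa'}$ remain in
$(\SO(2)\times C_\kappa)U$.
\item Without the restriction on $P$, stability modulo
$\SO(2)\times C_\kappa$ fails for every~$\kappa$.
\end{enumerate}
\end{theorem}

The first assertion answers the question posed in Patrick~[2002], and
its proof consists of Propositions~\ref{canon} and~\ref{barrier} and
Section~\ref{stab}. The numbered items correct the cone clause of that
paper.

\section*{References}
{\footnotesize\frenchspacing
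\begin{list}{}{\leftmargin2em\itemindent-2em\itemsep1pt}
\item Arnold, V. I. [1963]. Proof of a theorem of A. N. Kolmogorov on the
invariance of quasi-periodic motions under small perturbations of the
Hamiltonian. \emph{Russian Math. Surveys} 18(5), 9--36.
\item Deprit, A. [1967]. Free rotation of a rigid body studied in the
phase plane. \emph{Amer. J. Phys.} 35, 424--428.
\item Kozlov, V. V. [1980]. \emph{Methods of Qualitative Analysis in the
Dynamics of a Rigid Body} (in Russian). Moscow University Press.
\item Kozlov, V. V. and D. A. Onishchenko [1982]. Nonintegrability of
Kirchhoff's equations. \emph{Soviet Math. Dokl.} 26, 495--498.
\item Leonard, N. E. and J. E. Marsden [1997]. Stability and drift of
underwater vehicle dynamics: mechanical systems with rigid motion
symmetry. \emph{Physica D} 105, 130--162.
\item Moser, J. [1962]. On invariant curves of area-preserving mappings
of an annulus. \emph{Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II},
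1--20.
\item Moser, J. [1973]. \emph{Stable and Random Motions in Dynamical
Systems}. Princeton University Press.
\item Patrick, G. W. [2002]. Stability by KAM confinement of certain
wild, nongeneric relative equilibria of underwater vehicles with
coincident centers of mass and buoyancy. arXiv:math/0204028. Later
published in \emph{SIAM J. Appl. Dyn. Syst.} 2 (2003).
\item Patrick, G. W., M. Roberts and C. Wulff [2004]. Stability of
Poisson equilibria and Hamiltonian relative equilibria by energy
methods. \emph{Arch. Ration. Mech. Anal.} 174, 301--344.
arXiv:math/0201239.
\end{list}}

\end{document}
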